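\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Per}{\mathcal{P}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\grad}{\mathrm{grad}\,}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem*{thm*}{\bf Theorem}
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{prop}[thm]{\bf Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{\bf Definition}

\title{On the Floer complex of degenerate convex Hamiltonians on cotangent bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We extend the Abbondandolo--Schwarz isomorphism between the Morse complex of the Lagrangian action and the twisted Floer complex to convex Hamiltonians which are neither strictly convex nor coercive, such as those of sub-Riemannian geometry. The isomorphism holds below the first abnormal level of the action, and it may fail at every higher level. For any sub-Riemannian structure, an arbitrarily small drift pushes this level above any given bound.
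\end{abstract}

\section*{Introduction}

The purpose of this paper is to remove uniform convexity and coercivity from a theorem of A.~Abbondandolo and M.~Schwarz. Let $M$ be a closed oriented manifold, let $\T=\R/\Z$, and let $H\in C^\infty(\T\times T^*M)$ be fiberwise uniformly convex and of quadratic growth. In \cite{as06,as14} these authors prove that the Morse complex of the action functional $\E$ of the dual Lagrangian is isomorphic to the Floer complex of $H$, provided that the signs in the latter are twisted by the second Stiefel--Whitney class. The corresponding statement in homology goes back to C.~Viterbo \cite{vit} and to D.~Salamon and J.~Weber \cite{sw06}, and the twist to T.~Kragh \cite{kra18} and M.~Abouzaid \cite{abo11}.

The isomorphism has since been inverted geometrically \cite{as15}, extended in homology to non-orientable manifolds by M.~Abouzaid \cite{abo15}, and studied at the level of spectra, recently by K.~Blakey \cite{bla26}. Conormal boundary conditions are treated in \cite{aps08}, and orbits of Hamiltonians with other superlinear growth are found in \cite{af07} by a modification at infinity. In these works the Hamiltonian is coercive, or it has a prescribed homogeneous form at infinity, as it does in the compactness theorem of W.~Merry and I.~Uljarevi\'c \cite{mu19}. This leaves out the basic Hamiltonians of optimal control,
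\begin{equation}
\label{control}
H(t,q,p)=\frac12\sum_{i=1}^m p[f_i(q)]^2+p[f_0(t,q)]+V(t,q),
\end{equation}
as soon as the vector fields $f_1,\dots,f_m$ do not span $TM$. In that case the energy levels are not compact, and $\E$ is infinite on a dense set of loops. On the Lagrangian side, the topology of the spaces of admissible curves has been studied by Z.~Ge \cite{ge93}, by F.~Boarotto and A.~Lerario \cite{bl17}, by A.~Lerario and A.~Mondino \cite{lm19}, and by A.~Agrachev, F.~Boarotto and A.~Lerario \cite{abl17}. We know of no earlier construction of a Floer complex for these Hamiltonians.

We keep only the upper bounds on the second derivatives. With $\jp p=(1+|p|^2)^{1/2}$, our standing assumption is
\begin{equation}
\label{H}\tag{H}
0\le \nabla_{pp}H\le C\,I,\qquad |\nabla_{qp}H|\le C\jp p,\qquad |\nabla_{qq}H|\le C\jp p^2 .
\end{equation}
Such a system may have periodic orbits at $|p|=\infty$, which for (\ref{control}) give abnormal extremals in the sense of Pontryagin. We denote by $a_\infty(H)\in\,]-\infty,+\infty]$ the infimum of their actions, see Definition~\ref{abn}.

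\begin{thm*}
Let $H$ satisfy {\rm(\ref{H})}, let $a_*\le a_\infty(H)$, and assume that the 1-periodic orbits of action less than $a_*$ are non-degenerate. Then these orbits generate both a twisted Floer complex of $H$ and a Morse complex of $\E$. The two complexes are isomorphic over $\Z$, by an isomorphism which preserves the action filtrations.
\end{thm*}

The precise statement is Theorem~\ref{main}. The Floer complex counts cylinders of $H$ itself, with no modification at infinity. Since $\E$ is only lower semicontinuous, its Morse complex is defined by a cell decomposition of its sublevels, with one cell for each orbit. If $H$ is uniformly convex then $a_\infty(H)=+\infty$, and we recover the theorem of \cite{as14}, for a different class of almost complex structures.

The bound $a_\infty(H)$ cannot be improved: in Proposition~\ref{sharp} the conclusion fails for every $a_*>a_\infty(H)$. On the other hand, Theorem~\ref{generic} shows that for arbitrary $f_1,\dots,f_m$ and any $a\in\R$, one has $a_\infty(H)>a$ for an open and dense set of drifts $f_0$. This holds although the Sard conjecture for abnormal curves is false, as A.~Lerario, L.~Rizzi and D.~Tiberio have shown \cite{lrt26}. In contrast with the genericity results of Y.~Chitour, F.~Jean and E.~Tr\'elat \cite{cjt08}, the fields $f_1,\dots,f_m$ are not perturbed. For contact distributions, and more generally for fat ones, we get $a_\infty(H)=+\infty$ for a generic drift, and also without drift for paths with distinct fixed end-points. For a general distribution our perturbation depends on $a$ and oscillates rapidly in time. We do not know whether a single smooth drift can serve for all levels.

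The proof has three ingredients. First, convexity forces an estimate of $\nabla_qH$ in terms of the action density. Second, this estimate is just strong enough to bound Floer trajectories, if one uses a metric in which the Liouville form is bounded, as in M.~Gromov's K\"ahler hyperbolicity \cite{gro91}. Third, the sublevels of $\E$ have the homotopy type of those of a penalized functional. Penalization is a classical device in sub-Riemannian geometry, see \cite{ge93}. The half-cylinders which define the isomorphism, their orientations and the triangularity argument are taken from \cite{as06,as14}. The idea of letting their boundary loops range in singular chains appears in the work of K.~Cieliebak and J.~Latschev \cite{cl09}.

\section{A priori bounds for degenerate convex Hamiltonians}
\label{uno}

We fix a Riemannian metric on $M$ and use it to identify vectors and covectors. Let $\tau:T^*M\to M$ be the projection, $\theta=p\,dq$, $\omega=d\theta$ and $\omega(X_H,\cdot)=-dH$. The symbols $\nabla_q$ and $\nabla_p$ denote horizontal and vertical derivatives for the Levi-Civita connection, so that $X_H=(\nabla_pH,-\nabla_qH)$. The letter $C$ denotes constants which may change from line to line. Integration of (\ref{H}) along the fibers gives
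\begin{equation}
\label{first}
|\nabla_pH|\le C\jp p,\qquad |\nabla_qH|\le C\jp p^2 .
\end{equation}
The action density $\ell:=p[\nabla_pH]-H$ satisfies $\nabla_p\ell=\nabla_{pp}H\,p$. Hence $|\nabla_p\ell|\le C|p|$, and $\ell$ is non-decreasing along the rays of each fiber. We set
\[
\lambda:=\ell+1+\max H(\cdot,\cdot,0)\ \ge1,\qquad \rho:=1+\log\jp p\ \ge 1 .
\]

\begin{lem}
\label{glaeser}
There holds $|\nabla_qH|\le C\jp p\sqrt{\rho\lambda}$ on $\T\times T^*M$.
\end{lem}

\begin{proof}
We use Glaeser's inequality \cite{gla63}: if $d\ge0$ and $|d''|\le K$ on $\R$, then $d'(0)^2\le2Kd(0)$. Fix $(t,q,p)$, where we may assume $|p|\ge2$. Let $q(s)$ be a unit speed geodesic with $q(0)=q$, let $n(s)$ be the parallel transport of $p/|p|$, and put $h(s,r)=H(t,q(s),rn(s))$. Let $r_j=2^{-j}|p|$, and let $N$ be such that $1\le r_N<2$. Consider the slopes
\[
m_j(s):=\frac{h(s,r_j)-h(s,r_{j+1})}{r_{j+1}},\qquad 0\le j\le N,
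\]
and their differences $d_j:=m_j-m_{j+1}$, $0\le j<N$. By (\ref{H}), $d_j\ge0$ and $|d_j''|\le Cr_j$ on $\R$. Write $\ell(r)=\ell(t,q,rn(0))$. Since $\ell'(r)=r\,\partial_{rr}h(0,r)\geq 0$,
\[
d_j(0)\le\partial_rh(0,r_j)-\partial_rh(0,r_{j+2})\le\frac{\ell(r_j)-\ell(r_{j+2})}{r_{j+2}} .
\]
Therefore $d_j'(0)^2\le C(\ell(r_j)-\ell(r_{j+2}))$, and the sum of these numbers is at most $C\lambda(t,q,p)$. Since $m_N'(0)$ is bounded and $N\le C\rho$, the Cauchy--Schwarz inequality gives $|m_j'(0)|\le C\sqrt{\rho\lambda}$ for all $j$. It remains to differentiate $h(s,r_0)=h(s,r_N)+\sum_{j<N}r_{j+1}m_j(s)$ at $s=0$.
\end{proof}

Let $\Lambda=W^{1,2}(\T,M)$, with its usual complete metric $\|\xi\|_{1,2}^2=\|\xi\|_2^2+\|\nabla_t\xi\|_2^2$. A \emph{weak loop} is a pair $(q,p)$, where $q\in\Lambda$ and $p$ is an $L^2$ covector field along $q$. Its failure to solve the second Hamilton equation is measured by the field $G=G(q,p)\in T_q\Lambda$ which is defined by
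\[
\langle G,\xi\rangle_{1,2}=\int_\T\bigl(p[\nabla_t\xi]-\nabla_qH(t,q,p)[\xi]\bigr)\,dt,\qquad\forall\xi\in T_q\Lambda .
\]
This identity shows that $\tilde p:=p-\nabla_tG$ is absolutely continuous, with
\begin{equation}
\label{tilde}
\nabla_t\tilde p=-\nabla_qH(t,q,p)-G,\qquad \|p-\tilde p\|_2\le\|G\|_{1,2}.
\end{equation}

\begin{defn}
\label{abn}
A sequence of weak loops $(q_k,p_k)$ is \emph{abnormal} if $|p_k|\to\infty$ in measure and
\[
\|q_k'-\nabla_pH(t,q_k,p_k)\|_2\to0,\qquad \|G(q_k,p_k)\|_{1,2}=o(\|p_k\|_2).
\]
Its \emph{level} is $\liminf_k\int_\T\ell(t,q_k,p_k)\,dt$. The number $a_\infty=a_\infty(H)$ is the infimum of the levels of all abnormal sequences, with $\inf\emptyset=+\infty$.
\end{defn}

If $\ell$ is proper, in particular if $H$ is uniformly convex, then $a_\infty=+\infty$.

We shall need estimates which are uniform for the Hamiltonians
\[
H_\delta:=H+\frac\delta2|p|^2,\qquad 0\le\delta\le1 .
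\]
Let $X_\delta=(\nabla_pH+\delta p,-\nabla_qH)$ be their vector fields, let $\A_\delta(x)=\int_\T (x^*\theta-H_\delta\,dt)$ be their action functionals, and put $\A=\A_0$. On $T^*M$ we use the $\omega$-compatible metric
\[
g:=\jp p^2|dq|^2+\jp p^{-2}|\nabla p|^2,\qquad\mbox{for which}\quad|\theta|_g\le1,\quad|d\rho|_g\le1 .
\]
For a smooth loop $x=(q,p)$, let $e_\delta(x)$ be the $L^2$ norm of $|x'-X_\delta(t,x)|_g$. The bound on $\theta$ gives
\begin{equation}
\label{e1}
\int_\T\Bigl(\ell(t,x)+\frac\delta2|p|^2\Bigr)dt\le\A_\delta(x)+e_\delta(x).
\end{equation}
The bound on $d\rho$ and Lemma~\ref{glaeser} give
\begin{equation}
\label{e2}
|(\rho\circ x)'|\le C\sqrt{\rho\lambda}+|x'-X_\delta|_g .
\end{equation}
Integrating and using Young's inequality, we find
\begin{equation}
\label{e3}
\max\rho\circ x\le2\min\rho\circ x+C\int_\T\lambda(t,x)\,dt+2e_\delta(x).
\end{equation}

\begin{lem}
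\label{ps}
For every $a<a_\infty$ there are $\varepsilon_a>0$ and $R>0$ with the following property. If $\delta\le\varepsilon_a$, every smooth loop $x=(q,p)$ with $\A_\delta(x)\le a$ and $e_\delta(x)\le\varepsilon_a$ satisfies $|p|\le R$.
\end{lem}

\begin{proof}
Otherwise there are $\delta_k\to0$ and loops $x_k=(q_k,p_k)$ with $\A_{\delta_k}(x_k)\le a$, $e_k:=e_{\delta_k}(x_k)\to0$ and $\max|p_k|\to\infty$. By (\ref{e1}), $\int\lambda(t,x_k)\,dt$ and $\delta_k\|p_k\|_2^2$ are bounded. So $\min|p_k|\to\infty$ by (\ref{e3}). Moreover,
\[
\|q_k'-\nabla_pH\|_2\le e_k+\delta_k\|p_k\|_2\to0,
\]
and
\[
\|G(q_k,p_k)\|_{1,2}\le C\|\nabla_tp_k+\nabla_qH\|_1\le Ce_k\|\jp{p_k}\|_2 .
\]
Thus $(x_k)$ is abnormal and has level at most $a$, a contradiction.
\end{proof}

A smooth 1-periodic $\omega$-compatible almost complex structure $J$ is called \emph{admissible} if $C^{-1}g\le\omega(\cdot,J\cdot)\le Cg$ for some $C$. No closeness to a model structure is required. The Floer equation of $(H_\delta,J)$ is
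\begin{equation}
\label{floer}
\partial_su-J(t,u)\bigl(\partial_tu-X_\delta(t,u)\bigr)=0 .
\end{equation}

\begin{prop}
\label{bound}
Let $J$ be admissible, $a<a_\infty$ and $N>0$. Let $Z$ be $\R\times\T$ or $[0,+\infty[\,\times\T$. Consider the solutions $u:Z\to T^*M$ of {\rm(\ref{floer})}, for $0\le\delta\le\varepsilon_a$, which are asymptotic to periodic orbits and satisfy $\A_\delta(u(s,\cdot))\le a$ for all $s$. On the half-cylinder, assume also that $\tau\circ u(0,\cdot)$ is a smooth loop of speed at most $N$. Then all these maps take values in one compact subset of $T^*M$.
\end{prop}

We postpone the proof to Section~\ref{sei}.

\section{The twisted Floer complex below the abnormal level}
\label{due}

We fix $a_*\le a_\infty$ and assume that all the elements of
\[
\Per:=\{\mbox{1-periodic orbits $x$ of $X_H$ with }\A(x)<a_*\}
\]
are non-degenerate. Let $\mu(x)$ be the Conley--Zehnder index, normalized as in \cite{as06}. By Lemma~\ref{ps}, only finitely many orbits have action below any given $a<a_*$. So we can choose numbers $b_0<b_1<\cdots$ which tend to $a_*$ and are not in $\A(\Per)$, such that $b_0<\min\ell$ and each interval $]b_{j-1},b_j[$ contains at most one point of $\A(\Per)$. Any given $a<a_*$ outside $\A(\Per)$ can be included among them.

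By Proposition~\ref{bound} and the exactness of $\omega$, the space $\M(x,y)$ of Floer cylinders of $(H,J)$ from $x\in\Per$ to $y\in\Per$ is compact up to breaking. For a generic admissible $J$, which we now fix, all these spaces are transversely cut out \cite{fhs95}. So the definition of \cite[Section 2]{as14} applies, and we recall it briefly.

One chooses a coherent orientation and, along each $x\in\Per$, a unitary trivialization $\Phi_x$ of $TT^*M$ which preserves the oriented vertical subbundle. If $\mu(x)-\mu(y)=1$, these data assign a sign $\epsilon([u])$ to each $[u]\in\M(x,y)/\R$. Extend $\Phi_x$ along $u$ as a vertical-preserving trivialization. Comparing the result with $\Phi_y$ yields a loop in $\mathrm{SO}(n)$, $n=\dim M$. Put $\nu([u])=1$ if this loop lifts to a loop in $\mathrm{Spin}(n)$, and $\nu([u])=-1$ otherwise. The \emph{twisted Floer complex} $CF_*$ is the free Abelian group on $\Per$, graded by $\mu$, with the boundary
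\[
\widehat\partial x=\sum_{\mu(y)=\mu(x)-1}\ \sum_{[u]\in\M(x,y)/\R}\epsilon([u])\,\nu([u])\,y .
\]
We denote by $CF^j$ the subcomplex generated by $\Per_j:=\{x\in\Per\mid\A(x)<b_j\}$.

For small $\delta$, each $x\in\Per$ continues to a non-degenerate orbit $x_\delta$ of $H_\delta$ with the same index. We carry the orientation data along by continuity.

\begin{lem}
\label{persist}
For every $j$ there is $\delta_j\in\,]0,\varepsilon_{b_j}]$ such that for $0\le\delta\le\delta_j$:
\begin{enumerate}
\item[(i)] The 1-periodic orbits of $H_\delta$ of action at most $b_j$ are the $x_\delta$ with $x\in\Per_j$. The numbers $\A_\delta(x_\delta)$ and $\A(x)$ lie in the same interval $]b_{i-1},b_i[$.
\item[(ii)] Every non-stationary Floer cylinder of $(H_\delta,J)$ between these orbits lowers the index. Those which lower it by one are transverse, and their twisted count gives the boundary of $CF^j$.
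\end{enumerate}
\end{lem}

\begin{proof}
Statement (i) follows from Lemma~\ref{ps} and the implicit function theorem. Now consider non-stationary cylinders from $x_{\delta}$ to $y_{\delta}$, with $\mu(x)-\mu(y)\le1$, for a sequence $\delta\to0$. Then $x\ne y$. By Proposition~\ref{bound}, a subsequence converges to a possibly broken cylinder of $(H,J)$ from $x$ to $y$. By transversality at $\delta=0$, the index difference is one and the limit is unbroken. By the implicit function theorem, the cylinders in question are therefore exactly the continuations of those at $\delta=0$. Their signs are constant in $\delta$.
\end{proof}

\section{The Morse complex of the Lagrangian action}
\label{tre}

Let $L_\delta(t,q,v)=\sup_p\bigl(p[v]-H_\delta(t,q,p)\bigr)$ and
\[
\E_\delta:\Lambda\to\,]-\infty,+\infty],\qquad\E_\delta(q)=\int_\T L_\delta(t,q,q')\,dt,\qquad\E:=\E_0 .
\]
We have $\E_\delta\ge\min\ell$, and by monotone convergence $\E_\delta$ increases to $\E$ as $\delta$ decreases to $0$. Every smooth loop $x$ in $T^*M$ satisfies the Fenchel inequality
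\begin{equation}
\label{fenchel}
\A_\delta(x)\le\E_\delta(\tau\circ x).
\end{equation}
All sublevels carry the topology of $\Lambda$.

For $\delta>0$, the Lagrangian $L_\delta$ is smooth and uniformly convex, and its derivatives $\nabla_{vv}$, $\nabla_{qv}$, $\nabla_{qq}$ are $O(1)$, $O(\jp v)$, $O(\jp v^2)$, locally uniformly in $\delta$. We use the following facts about such Lagrangians, from \cite{as09} and \cite{dui76,as06}.
\begin{enumerate}
\item[(M1)] $\E_\delta$ is $C^1$, has a locally Lipschitz gradient, is twice Gateaux differentiable and satisfies the Palais--Smale condition.
\item[(M2)] The projection $\tau$ is an action-preserving bijection from the 1-periodic orbits of $H_\delta$ to the critical points of $\E_\delta$. It maps a non-degenerate orbit $x$ to a non-degenerate critical point of Morse index $\mu(x)$.
\item[(M3)] Crossing a level whose critical points are non-degenerate changes the sublevel, up to homotopy, by attaching one cell for each of them. This cell is represented by the exponential of a small ball in a maximal negative subspace of the Hessian.
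\end{enumerate}
Given $q\in\Lambda$ and $\delta>0$, consider the weak loop $(q,p)$ with $p=\nabla_vL_\delta(t,q,q')$. Legendre duality gives
\begin{equation}
\label{legendre}
\begin{aligned}
q'&=\nabla_pH+\delta p,&\qquad \E_\delta(q)&=\int_\T\Bigl(\ell+\frac\delta2|p|^2\Bigr)dt,\\
\grad\E_\delta(q)&=G(q,p),&\qquad\partial_\delta\E_\delta(q)&=-\frac12\|p\|_2^2 .
\end{aligned}
\end{equation}

\begin{lem}
\label{slope}
Let $I\subset\,]-\infty,a_*[$ be a compact interval disjoint from $\A(\Per)$. There is $\kappa>0$ such that
\[
\|\grad\E_\delta(q)\|_{1,2}\ge\kappa\,(1+\|p\|_2)^{1/4}
\]
whenever $0<\delta\le\kappa$ and $\E_\delta(q)\in I$.
\end{lem}

\begin{proof}
Otherwise there is a sequence of pairs $(\delta,q)$, whose index we omit, with $\delta\to0$, $\E_\delta(q)\in I$ and $\|G\|_{1,2}=o((1+P)^{1/4})$, where $P=\|p\|_2$. By (\ref{legendre}), $\int\lambda(t,q,p)\,dt$ and $\delta P^2$ are bounded. In particular $q'-\nabla_pH=\delta p\to0$ in $L^2$. After passing to a subsequence, there are two cases.

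Suppose that $P$ is bounded. Then $G\to0$. By (\ref{first}) and (\ref{tilde}), $\tilde p$ is uniformly bounded and $p-\tilde p\to0$ in $L^2$. By (\ref{H}), the loops $\tilde x=(q,\tilde p)$ satisfy $\tilde x'-X_H(t,\tilde x)\to0$ in $L^1$. So a subsequence converges uniformly to a periodic orbit $x$. Since $|\nabla_p\ell|\le C|p|$, we have $\E_\delta(q)\to\int\ell(t,x)\,dt=\A(x)$. Hence $\A(x)\in I$, a contradiction.

Suppose that $P\to\infty$. We claim that $|p|\to\infty$ in measure. Where $|\nabla_tG|\le|\tilde p|$ we have $|p|\le2|\tilde p|$, and we estimate $\nabla_qH$ by Lemma~\ref{glaeser}. Elsewhere we have $|p|\le2|\nabla_tG|$, and we use (\ref{first}). Then (\ref{tilde}) yields
\[
|\nabla_t\tilde p|\le C\jp{\tilde p}\sqrt{\rho(\tilde p)\,\lambda(t,q,p)}+w,\qquad\|w\|_1\le CP^{1/2}.
\]
So the function $y=1+\log(P^{1/2}+\jp{\tilde p})$ satisfies $|y'|\le C\sqrt{y\lambda}+P^{-1/2}w$, and $\sqrt y$ has bounded oscillation. Since $\max|\tilde p|\ge P-P^{1/4}$, we get $\min y\ge\log P-C\sqrt{\log P}$. Hence $\min|\tilde p|\ge P^{3/4}$ for large $P$. As $\|p-\tilde p\|_2\le P^{1/4}$, the claim follows. Our sequence is therefore abnormal, with level at most $\max I<a_\infty$, a contradiction.
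\end{proof}

\begin{prop}
\label{retract}
Let $b<a_*$, $b\notin\A(\Per)$. For all sufficiently small $\delta>0$, the inclusion $\{\E<b\}\hookrightarrow\{\E_\delta<b\}$ is a homotopy equivalence.
\end{prop}

\begin{proof}
Choose $\eta>0$ such that Lemma~\ref{slope} applies to $I=[b-2\eta,b+2\eta]$. Let $\chi:\R\to[0,1]$ be smooth, supported in $I$, and equal to $1$ on $[b-\eta,b+\eta]$. We use the penalty parameter $r\in\,]0,\kappa]$ as time, and we consider on $\Lambda$ the equation
\[
\frac{dq}{dr}=\frac12\,\chi(\E_r(q))\,\|p\|_2^2\,\frac{\grad\E_r(q)}{\|\grad\E_r(q)\|_{1,2}^2},\qquad p=\nabla_vL_r(t,q,q').
\]
The right-hand side is continuous, and locally Lipschitz in $q$. On its support $r\|p\|_2^2$ is bounded, so by Lemma~\ref{slope} its norm is at most
\[
C\|p\|_2^{7/4}\le Cr^{-7/8}.
\]
This function is integrable at $0$, and $\Lambda$ is complete. So the solution $\phi(r,r_0,q)$ which equals $q$ at $r=r_0$ extends continuously to $0\le r\le r_0\le\kappa$, with $\phi(0,0,q)=q$.

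By (\ref{legendre}), the derivative of $\E_r$ along a solution is $\frac12(\chi-1)\|p\|_2^2$. It vanishes whenever $|\E_r-b|\le\eta$. Hence, if $\E_{r_0}(q)<b$,
\[
\E_r(\phi(r,r_0,q))\le b':=\max\{\E_{r_0}(q),b-\eta\}<b,\qquad 0<r\le r_0 .
\]
By monotonicity, $\E_s(\phi(r,r_0,q))\le b'$ for $r\le s$. Letting first $r$ and then $s$ tend to $0$, we get $\E(\phi(0,r_0,q))\le b'$.

Thus for $\delta\le\kappa$ the map $\phi(0,\delta,\cdot)$ sends $\{\E_\delta<b\}$ into $\{\E<b\}$. It is a homotopy inverse of the inclusion. The required homotopies are $\phi(r,\delta,\cdot)$ on $\{\E_\delta<b\}$ and $\phi(0,r,\cdot)$ on $\{\E<b\}$, for $r\in[0,\delta]$.
\end{proof}

Set $\Lambda_j=\{\E<b_j\}$ and $\Lambda_j^\delta=\{\E_\delta<b_j\}$. We shrink the numbers $\delta_j$ so that they decrease with $j$, and so that $\Lambda_i\hookrightarrow\Lambda_i^\delta$ is a homotopy equivalence for $i\le j$ and $0<\delta\le\delta_j$.

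\begin{prop}
\label{cells}
There are a CW complex $K$, with one cell of dimension $\mu(x)$ for each $x\in\Per$, and a continuous map $\varphi:K\to\Lambda$ with the following property. For every $j$, the cells of $\Per_j$ form a subcomplex $K_j$, and $\varphi$ restricts to a homotopy equivalence $K_j\to\Lambda_j$.
\end{prop}

\begin{proof}
Both $\Per_0$ and $\Lambda_0$ are empty. Assume that $\varphi$ is defined on $K_{j-1}$, and take $0<\delta\le\delta_j$. Then $\varphi:K_{j-1}\to\Lambda_{j-1}^\delta$ is a homotopy equivalence. By Lemma~\ref{persist}(i) and (M1)--(M3), $\Lambda_j^\delta$ is obtained from $\Lambda_{j-1}^\delta$, up to homotopy, by successively attaching one $\mu(x)$-cell for each $x\in\Per_j\setminus\Per_{j-1}$. By cellular approximation and \cite[Lemmas 3.6 and 3.7]{mil63}, we can attach the same cells to $K_{j-1}$ and extend $\varphi$ to a homotopy equivalence $K_j\to\Lambda_j^\delta$. Since $\Lambda_j\hookrightarrow\Lambda_j^\delta$ is a homotopy equivalence, this extension can be deformed into $\Lambda_j$ relative to $K_{j-1}$.
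\end{proof}

We call the cellular chain complex $CM_*$ of any such $(K,\varphi)$ a \emph{Morse complex} of $\E$ below $a_*$. In the uniformly convex case this is the cellular description of the usual Morse complex, in which the cells come from the unstable manifolds (see \cite[Section 2]{as09}).

Let $CM^j$ be the cellular complex of $K_j$, and let $S_*$ denote singular chains. Representing the cells by singular chains, by induction on their dimension, we obtain a chain map $\iota:CM_*\to S_*(\Lambda)$ which restricts to quasi-isomorphisms
\begin{equation}
\label{iota}
\iota:CM^j\to S_*(\Lambda_j).
\end{equation}

\section{The chain isomorphism}
\label{quattro}

Fix $j$ and consider the open subsets
\[
U^j_i:=\{(\delta,q)\mid 0<\delta<\delta_j,\ \E_\delta(q)<b_i\},\qquad i\le j,
\]
of $\R\times\Lambda$. A simplex $\sigma:\Delta^k\to U^j_j$, $z\mapsto(\delta(z),q_z)$, is called smooth if $\delta(z)$ and $q_z(t)$ are smooth in $(z,t)$. For such a $\sigma$ and for $x\in\Per_j$, let $\M^+(\sigma,x)$ be the space of pairs $(z,u)$, where $z\in\Delta^k$ and $u:[0,+\infty[\,\times\T\to T^*M$ solves (\ref{floer}) with $\delta=\delta(z)$ and
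\[
\tau\circ u(0,\cdot)=q_z,\qquad u(+\infty,\cdot)=x_{\delta(z)} .
\]
By (\ref{fenchel}), such a pair satisfies
\begin{equation}
\label{action}
\A_\delta(x_\delta)\le\A_\delta(u(s,\cdot))\le\E_\delta(q_z)<b_j .
\end{equation}
So Proposition~\ref{bound} applies. Since $\omega=d\theta$ and $\theta$ vanishes on the fibers, no spheres or disks bubble off, and $\M^+(\sigma,x)$ is compact up to breaking. We use two results from \cite[Section 3]{as06} and \cite[Section 3]{as14}.
\begin{enumerate}
\item[(F1)] For fixed $z$, the linearized problem is Fredholm of index $-\mu(x)$. So $\M^+(\sigma,x)$ is the zero set of a Fredholm section of index $k-\mu(x)$.
\item[(F2)] Orient the determinants of these operators compatibly with the coherent orientation, using vertical-preserving trivializations. With the orientation of $\Delta^k$, this orients $\M^+(\sigma,x)$ where it is transverse, and gives a sign $\epsilon^+(z,u)$ to each rigid element. A rigid element and a rigid cylinder $[v]$ from $x_{\delta(z)}$ to $y_{\delta(z)}$ glue to exactly one end of $\M^+(\sigma,y)$, whose sign is $\epsilon^+(z,u)\,\epsilon([v])\,\nu([v])$.
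\end{enumerate}
In those papers $z$ ranges in an unstable manifold. The proofs of (F1) and (F2) take place near given solutions, and they use only the fact that $z$ ranges in an oriented finite-dimensional manifold.

A smooth simplex is \emph{regular} if the above sections are transverse over each of its open faces, including its interior, for all $x$. Let $U$ be an open subset of $U^j_j$, or of a slice $\{\delta\}\times\Lambda^\delta_j$ of it. The regular simplices in $U$ generate a subcomplex $R_*(U)$, and the inclusion
\begin{equation}
\label{reg}
R_*(U)\hookrightarrow S_*(U)
\end{equation}
is a quasi-isomorphism. Indeed, an element of the cokernel in (F1) which also annihilates all variations of the boundary loop vanishes on $\{0\}\times\T$, and hence everywhere by unique continuation. By the Sard--Smale theorem, a smooth simplex with regular boundary becomes regular after a small perturbation of $q_z$ which vanishes on $\partial\Delta^k$. So, by induction on the dimension, all simplices in $U$ can be deformed into regular ones, compatibly with faces and keeping the regular ones fixed.

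For a regular $k$-simplex we set
\[
\Theta^j\sigma:=\sum_{\substack{x\in\Per_j\\ \mu(x)=k}}\ \sum_{(z,u)\in\M^+(\sigma,x)}\epsilon^+(z,u)\,x .
\]
The sum is finite, by regularity and Lemma~\ref{persist}(ii). If $\mu(y)=k-1$, the same two facts show that the compactification of the one-dimensional manifold $\M^+(\sigma,y)$ has two kinds of boundary points. These are the rigid elements over the faces of codimension one, and the broken pairs of (F2) with $z$ in the interior. The former count the coefficient of $y$ in $\Theta^j\partial\sigma$. By Lemma~\ref{persist}(ii), the latter count its coefficient in $\widehat\partial\,\Theta^j\sigma$. After normalizing $\epsilon^+$ by a sign which depends only on $k$, we obtain a chain map
\[
\Theta^j:R_*(U^j_j)\to CF^j .
\]
By (\ref{action}) and Lemma~\ref{persist}(i), it sends $R_*(U^j_i)$ into $CF^i$. Moreover, $\Theta^{j+1}=\Theta^j$ on $R_*(U^{j+1}_j)$.

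\begin{lem}
\label{qi}
For $i\le j$ and $0<\delta<\delta_j$, the map $\Theta^j:R_*(\{\delta\}\times\Lambda_i^\delta)\to CF^i$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
Filter the domain by the sublevels of $\E_\delta$, and the target by the numbers $\A_\delta(x_\delta)$. By Lemma~\ref{persist}(ii) the latter is a filtration by subcomplexes, and by (\ref{action}) the map is filtered. By the five lemma, it suffices to consider the quotient complexes for $[c-\eta,c+\eta[$, where $c$ is a critical value of $\E_\delta$ and $\eta$ is small.

On the Floer side, this quotient has zero boundary and is generated by the orbits with $\A_\delta(x_\delta)=c$. By (M3), the homology on the other side has a basis of embedded smooth $\mu(x)$-simplices $\sigma_x$, one for each such orbit. Here $\E_\delta\circ\sigma_x$ has a strict non-degenerate maximum at the barycenter, which is mapped to $\tau\circ x_\delta$.

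Let $\A_\delta(y_\delta)=c$ and $(z,u)\in\M^+(\sigma_x,y)$. By (\ref{action}), $z$ is the barycenter and $u$ is stationary, so $y=x$ by (M2). This solution has index zero, and we check that it is transverse. Let $(\zeta,w)$ be in the kernel of the linearization. Then $w$ is a decaying solution of the linearized negative gradient equation of $\A_\delta$ at $x_\delta$. So $d^2\A_\delta[w(0),w(0)]>0$ unless $w=0$. On the other hand, (\ref{fenchel}) is an equality at $x_\delta$, and hence
\[
d^2\A_\delta[w(0),w(0)]\le d^2\E_\delta[d\sigma_x\zeta,d\sigma_x\zeta]\le0 .
\]
Therefore $w=0$, and then $\zeta=0$.

By compactness and the implicit function theorem, these counts do not change when $\sigma_x$ is made regular by a small perturbation. So the class of $\sigma_x$ is mapped to $\pm x$.
\end{proof}

We can now state and prove the main result.

\begin{thm}
\label{main}
Let $H$ satisfy {\rm(\ref{H})}, let $a_*\le a_\infty(H)$, and assume that the 1-periodic orbits of action less than $a_*$ are non-degenerate. For every generic admissible $J$ and every Morse complex of $\E$ below $a_*$, there is an isomorphism of action-filtered chain complexes
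\[
\Theta:\{CM_*,\partial\}\longrightarrow\{CF_*,\widehat\partial\}.
\]
In particular, if $a<a_*$ is not an action value, the twisted Floer homology of $H$ below $a$ is isomorphic to $H_*(\{\E<a\};\Z)$.
\end{thm}

\begin{proof}
Below, ``filtered'' refers to the filtrations indexed by $i$. Composing $\iota$ with $q\mapsto(\delta_j/2,q)$, we get a filtered chain map $CM^j\to S_*(\{\delta_j/2\}\times\Lambda_j^{\delta_j/2})$. The inclusion (\ref{reg}) is a quasi-isomorphism at each step of the filtration, and each $CM^i$ is spanned by a part of the basis. Arguing generator by generator, in order of increasing degree, we find a filtered homotopy from this map to a chain map $\iota_j$ with values in regular chains. Set $\psi_j=\Theta^j\circ\iota_j$. By (\ref{iota}), Proposition~\ref{retract} and Lemma~\ref{qi}, $\psi_j:CM^i\to CF^i$ is a quasi-isomorphism for all $i\le j$.

The set $]0,\delta_j[\,\times\Lambda_i$ is contained in $U^j_i$. By moving $\delta$, we see that $\iota_j$ and $\iota_{j+1}|_{CM^j}$ are filtered homotopic as maps into $S_*(U^j_j)$. By the argument just used, they are filtered homotopic as maps into $R_*(U^j_j)$. So $\psi_j$ and $\psi_{j+1}|_{CM^j}$ are filtered homotopic. Extend such a homotopy $h$ by zero on the other generators of $CM^{j+1}$. Changing $\psi_{j+1}$ by $\widehat\partial h+h\partial$, we make it agree with $\psi_j$ on $CM^j$. By induction on $j$, we obtain a chain map $\Theta:CM_*\to CF_*$ which restricts to a quasi-isomorphism $CM^j\to CF^j$ for every $j$.

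It follows that $\Theta$ induces quasi-isomorphisms
\[
CM^j/CM^{j-1}\longrightarrow CF^j/CF^{j-1}
\]
between free complexes of the same finite rank. The target has zero boundary, because all its generators have the same action. Comparing the ranks of the homology groups, we see that the domain has zero boundary too. So these maps are isomorphisms, and by induction so is $\Theta:CM^j\to CF^j$. These subcomplexes exhaust the two complexes, and they are the steps of the action filtrations.
\end{proof}

\section{The size of the abnormal level}
\label{cinque}

We first show that the restriction $a_*\le a_\infty$ cannot be relaxed.

\begin{prop}
\label{sharp}
Let $M=\T$ and $H(q,p)=\jp p+(2\pi)^{-2}\cos2\pi q$. Then {\rm(\ref{H})} holds, $a_\infty=0$, and $H$ has exactly two 1-periodic orbits, both non-degenerate. For every $a>0$, the group $H_0(\{\E<a\})$ has rank at least three.
\end{prop}

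\begin{proof}
Orbits have $|q'|<1$, so the 1-periodic ones lift to loops $x$ in $\R^2$. Since $X_H$ is 1-Lipschitz, Wirtinger's inequality gives $2\pi\|x'\|_2\le\|x''\|_2\le\|x'\|_2$. So $x$ is one of the two equilibria, at which $DX_H$ has eigenvalues $\pm1$ and $\pm i$, respectively.

Here $\ell=-\jp p^{-1}-(2\pi)^{-2}\cos2\pi q$, and $\nabla_qH$ is bounded. By (\ref{tilde}), any abnormal sequence has a subsequence with $p_k/\|p_k\|_2\to\pm1$ in $L^2$. Then $q_k'\to\pm1$ in $L^2$ and $\int\ell\,dt\to0$. The sequence $(q_k,p_k)=(t,k)$ is abnormal, so $a_\infty=0$. Finally, $\E$ vanishes on the loops $q(t)=\pm t$ and is negative on the constant ones. So $\{\E<a\}$ meets three components of $\Lambda$.
\end{proof}

From now on in this section, $H$ has the form (\ref{control}). The smooth vector fields $f_1,\dots,f_m$ are arbitrary, and their span need not have constant rank. Put $h_i=p[f_i]$, so that $\ell=\frac12\sum_{i\ge1}h_i^2-V$. For $u\in\R^m$, put $B(x)u=\sum_{i\ge1}u_iX_{h_i}(x)$. An \emph{abnormal loop of cost at most $b$} is a $W^{1,2}$ loop $x=(q,p)$, with $p\ne0$, such that
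\begin{equation}
\label{pmp}
x'=X_{h_0}(t,x)+B(x)u,\qquad h_1(x)=\dots=h_m(x)=0,
\end{equation}
for some $u\in L^2(\T,\R^m)$ with $\frac12\|u\|_2^2\le b$. This notion does not involve $V$.

\begin{lem}
\label{pont}
If there is no abnormal loop of cost at most $b$, then $a_\infty\ge b-\max V$.
\end{lem}

\begin{proof}
Otherwise there is an abnormal sequence such that the functions $u^k_i=h_i(q_k,p_k)$ satisfy $\frac12\|u^k\|_2^2\le b$. We have $q_k'=f_0+\sum u_i^kf_i+o(1)$ in $L^2$. Up to a subsequence, $u^k\rightharpoonup u$, and $q_k\to q$ uniformly and weakly in $W^{1,2}$. Put $\pi_k=\tilde p_k/\|p_k\|_2$. By (\ref{tilde}), $\pi_k-p_k/\|p_k\|_2\to0$ in $L^2$, and
\[
\nabla_t\pi_k=-\pi_k\Bigl[\nabla f_0+\sum u_i^k\nabla f_i\Bigr]+o(1)\qquad\mbox{in }L^1 .
\]
So $(\pi_k)$ is bounded and equicontinuous. A subsequence converges uniformly to a solution $\pi$ of the limiting linear equation. Since $\|\pi\|_2=1$, it vanishes nowhere. Finally $h_i(q,\pi)=\lim u_i^k/\|p_k\|_2=0$. So $(q,\pi)$ is an abnormal loop of cost at most $b$.
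\end{proof}

Recall that a subbundle $D\subset TM$ is \emph{fat} if its annihilator $D^\perp$, with the zero section removed, is a symplectic submanifold of $T^*M$. Contact distributions are fat.

\begin{thm}
\label{generic}
Fix $f_1,\dots,f_m$, a number $b>0$ and an integer $r\ge1$.
\begin{enumerate}
\item[(i)] Among the smooth drifts $f_0$, those without abnormal loops of cost at most $b$ form an open and dense set for the norm $\max_t\|f_0(t,\cdot)\|_{C^r}$. For these, $a_\infty\ge b-\max V$.
\item[(ii)] If $f_1,\dots,f_m$ span a fat subbundle, the drifts without any abnormal loop form an open and dense set in the $C^\infty$ topology. For these, $a_\infty=+\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
We normalize abnormal loops by $|p(0)|=1$. Suppose that the cost is at most $b$ and that the drifts are bounded in the above norm. By Gronwall's lemma, the abnormal loops then stay in a compact set disjoint from the zero section, and they are bounded in $W^{1,2}$. As (\ref{pmp}) is affine in $u$, it passes to the limit when $x$ converges uniformly and $u$ weakly. This proves the openness in (i).

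Call an abnormal loop \emph{symplectic} if the spaces $W(t)=B(x(t))\R^m$ are symplectic and have constant dimension. We first remove the symplectic loops, and then all the others.

\medskip
\noindent\emph{Step 1. A $C^\infty$-small perturbation of $f_0$ has no symplectic abnormal loops of cost at most $b$.}

By the above compactness, there are time-dependent vector fields $Y_1,\dots,Y_d$ with the following property. For small $\beta\in\R^d$, each abnormal loop of cost at most $b$ for the drift $f_0+\sum\beta_jY_j$ has $\int_\T p[Y_j]\,dt\ne0$ for some $j$. Let $h_0^\beta$ be the Hamiltonian of this drift.

Let $x$ be such a loop, and assume that it is symplectic. Divide $[0,1]$ into intervals with rational end-points, on each of which $W(t)$ has a basis $X_{h_i}(x(t))$, $i\in I$, for a fixed index set $I$. On the open cone where $(\omega(X_{h_i},X_{h_l}))_{i,l\in I}$ is invertible, define functions $c_l(\beta,t,\cdot)$ by
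\[
dh_i\Bigl[X_{h_0^\beta}+\sum_{l\in I}c_lX_{h_l}\Bigr]=0,\qquad i\in I,
\]
and put $k_\beta=h_0^\beta+\sum_{l\in I}c_lh_l$. Along $x$ we have $h_l=0$, $dh_i[x']=0$ and $x'-X_{h_0^\beta}\in W$. Hence $x$ is an orbit of $k_\beta$.

Let $\Psi_\beta$ be the composition of the flows of these Hamiltonians over the successive intervals. It is smooth on an open subset of $\R^d\times T^*M$, and it fixes $x(0)$. It preserves $\theta$, because $k_\beta$ is homogeneous of degree one in $p$. For the same reason, a family of orbits $x_\beta$ of $k_\beta$ satisfies $\frac d{dt}\theta[\partial_{\beta_j}x_\beta]=\partial_{\beta_j}k_\beta$. So
\[
\theta\bigl[\partial_{\beta_j}\Psi_\beta(x(0))\bigr]=\int_\T p[Y_j]\,dt .
\]
In a cotangent chart around $x(0)$, write $\Psi_\beta(q,p)=(Q,P)$ and put $F(\beta,q,p)=p\cdot(Q-q)$. At our fixed point,
\[
F=0,\qquad d_{(q,p)}F=P\,dQ-p\,dq=0,\qquad d_\beta F\ne0 .
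\]
So $\beta$ is a critical value of the projection of the smooth hypersurface $\{F=0,\ d_\beta F\ne0\}$ to $\R^d$. Only countably many partitions, index sets and charts are needed. By Sard's theorem, almost every small $\beta$ has the required property.

\medskip
\noindent\emph{Step 2. Density in {\rm(i)}.}

By Step 1, we may assume that $f_0$ has no symplectic abnormal loop of cost at most $b$. Choose now autonomous vector fields $Y_1,\dots,Y_d$ such that the Hamiltonian vector fields $\widehat Y_j$ of the functions $p[Y_j]$ span $TT^*M$ outside the zero section. Fix $\varepsilon>0$. We claim that for large integers $N$ the drift
\[
f_0+\varepsilon\sum_{j=1}^d\cos(2\pi jNt)\,Y_j
\]
has no abnormal loop of cost at most $b$. Otherwise, a subsequence of such loops $x_N$, with controls $u_N$, converges uniformly. Since the oscillating terms tend weakly to zero, the limit $x$ is an abnormal loop of $f_0$ of cost at most $b$. We obtain a contradiction by showing that $x$ is symplectic.

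Differentiating $h_i(x_N)=0$ gives
\[
dh_i(x_N)\Bigl[X_{h_0}+\varepsilon\sum_l\cos(2\pi lNt)\widehat Y_l+Bu_N\Bigr]=0 .
\]
Multiply by $2\varepsilon^{-1}\cos(2\pi jNt)$ and take a weak $L^2$ limit along a subsequence. We find $v_j\in L^2(\T,\R^m)$ such that $dh_i(x)[\widehat Y_j+Bv_j]=0$ for all $i\geq 1$. The common kernel of the $dh_i(x(t))$ is the symplectic orthogonal $W(t)^\omega$. So there is a positive $w\in L^2(\T)$ such that, for almost every $t$, every $\zeta\in T_{x(t)}T^*M$ satisfies
\begin{equation}
\label{split}
\zeta-Bv\in W(t)^\omega\qquad\mbox{for some $v$ with }|v|\le w(t)|\zeta|_g .
\end{equation}
For these $t$, $W+W^\omega$ is the whole tangent space, so $W\cap W^\omega=0$. If $\zeta\in W$, then (\ref{split}) says that $\zeta=Bv$. Hence the non-zero singular values of $B(x(t))$ are at least $1/w(t)$. Moreover, $\omega(\xi,\zeta)=\omega(\xi,Bv)$ for all $\xi\in W$. Hence all singular values of $\omega|_{W(t)}$ are at least $1/(Cw(t))$.

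Now let $\sigma\ge0$ be a $\frac12$-H\"older function on $\T$ such that $1/\sigma$ is square integrable on $\{\sigma>0\}$. Then $\sigma$ vanishes everywhere or nowhere, because near an end-point $t_0$ of a component of $\{\sigma>0\}$ we would have $\sigma^{-2}\ge C^{-1}|t-t_0|^{-1}$. Since $x$ is $\frac12$-H\"older, this applies to the singular values of $B(x(t))$. So $W(t)$ has constant dimension and is $\frac12$-H\"older in $t$. It then applies to the singular values of $\omega|_{W(t)}$, and shows that $W(t)$ is symplectic for every $t$. This proves (i).

\medskip
\noindent\emph{Step 3. Proof of {\rm(ii)}.}

On $D^\perp\setminus0$, the image of $B$ is the symplectic normal bundle of this submanifold. So every abnormal loop is symplectic, and $Bu$ is the normal component of $-X_{h_0}$. Since $B$ has constant rank there, homogeneity allows us to choose $u$ with $|u|\le C\max_t\|f_0(t,\cdot)\|_{C^1}$. Thus, near a given drift, one value of $b$ bounds the cost of all abnormal loops. The claim follows from Step 1 and from the openness in (i).
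\end{proof}

Non-degeneracy is not a further obstacle. The differentials of the functions $p[f_0]+V$ span every cotangent space of $T^*M$. So the usual parametric transversality argument for fixed points shows that all 1-periodic orbits are non-degenerate for a $C^\infty$-generic pair $(f_0,V)$. Consequently, for all $f_1,\dots,f_m$ and each finite $a_*$, Theorem~\ref{main} applies to a dense set of pairs $(f_0,V)$, in the norm of (i). In the fat case it applies with $a_*=+\infty$ to a $C^\infty$-generic pair.

If there is no drift and the $f_i$ do not span $TM$, there are constant abnormal loops, and $a_\infty$ is finite. They disappear when the end-points are fixed and distinct.

\paragraph{Fixed end-points.}
Let $q_0,q_1\in M$. Replace $\Lambda$ by the manifold of $W^{1,2}$ paths from $q_0$ to $q_1$, periodic orbits by orbits from $T^*_{q_0}M$ to $T^*_{q_1}M$, and cylinders by strips with boundary on these fibers. Use the Maslov index and the untwisted orientations of \cite{as06}. Facts (M1)--(M3), (F1) and (F2) hold in this setting with $\nu=1$, by the same references, and the proof of Proposition~\ref{bound} given below covers strips. The other arguments of Sections~\ref{uno}--\ref{quattro}, and Lemma~\ref{pont}, do not use periodicity. So Theorem~\ref{main} holds for fixed end-points too.

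\begin{thm}
Let $M$ be connected, and let $H=\frac12\sum_{i\ge1}p[f_i]^2+V$, where $f_1,\dots,f_m$ span a fat subbundle $D$. For every $q_0$ and almost every $q_1$, the whole Floer complex of $H$ for the fibers $T^*_{q_0}M$ and $T^*_{q_1}M$ is well-defined. It is isomorphic to the Morse complex of $\E$ on the horizontal paths from $q_0$ to $q_1$, and its homology is that of the based loop space of $M$.
\end{thm}

\begin{proof}
When $f_0=0$, the velocity of a solution of (\ref{pmp}) is both tangent and symplectically orthogonal to $D^\perp\setminus0$, so it vanishes. By Lemma~\ref{pont}, $a_\infty=+\infty$ if $q_1\ne q_0$. All orbits are non-degenerate if $q_1$ is a regular value of the projection of the time-one map restricted to $T^*_{q_0}M$. So Theorem~\ref{main} applies with $a_*=+\infty$. The set $\{\E<+\infty\}$ is the space of horizontal paths, on which $\E$ is continuous. Its homology is therefore the direct limit of the groups $H_*(\Lambda_j)$. Since $D$ is bracket generating, the inclusion of this space into $\Lambda$ is a homotopy equivalence by \cite[Theorem 5]{bl17}.
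\end{proof}

\section{Proof of Proposition \ref{bound}}
\label{sei}

As in \cite{cie94,as06}, we first derive integral bounds from the action, and then we improve them by an elliptic estimate. For the second part we need an isoperimetric inequality.

\begin{lem}
\label{iso}
If $\gamma:[0,1]\to T^*M$ has $g$-length $l$, then
\[
\Bigl|\int_\gamma\theta\Bigr|\le Cl^2+C\,\mathrm{dist}\bigl(\tau\gamma(0),\tau\gamma(1)\bigr)\min_\gamma\jp p .
\]
\end{lem}

\begin{proof}
Let $l_0\le1$ be a Lebesgue number of a finite atlas of $M$ by relatively compact coordinate balls. If $l\ge l_0$, then $|\int_\gamma\theta|\le l\le l^2/l_0$. If $l<l_0$, then $\tau\circ\gamma$ lies in one chart. Moreover, $R\le\jp p\le3R$ along $\gamma$, where $R=\min_\gamma\jp p$, because $|d\rho|_g\le1$. In coordinates we then have $|q'|\le CR^{-1}|\gamma'|_g$ and $|p'|\le CR|\gamma'|_g$. The claim follows from
\[
\int_\gamma\theta=\int_0^1(p-p(0))\cdot q'\,dt+p(0)\cdot(q(1)-q(0)).\qedhere
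\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{bound}]
All constants below are independent of $u$ and $\delta$, and we write $\rho$, $\lambda$, $\jp p$ for the compositions of these functions with $u$.

\medskip
\noindent\emph{Step 1. Integral bounds.}
Periodic orbits have action at least $\min\ell$, so the energy of $u$ is at most $a-\min\ell$. Put $e(s)=e_\delta(u(s,\cdot))$. Since $J$ is admissible,
\begin{equation}
\label{energy}
\int_Z|\partial_su|_g^2\,ds\,dt+\int e(s)^2\,ds\le C .
\end{equation}
Hence there is $T$ such that every interval of length $T$ contains a point $s_0$ with $e(s_0)\le\varepsilon_a$. By Lemma~\ref{ps}, $\rho(s_0,\cdot)\le C$. Since $|\partial_s\rho|\le|\partial_su|_g$, we deduce from (\ref{energy}) that
\begin{equation}
\label{mean}
\int_\T\rho(s,t)\,dt\le C\qquad\mbox{for every }s .
\end{equation}
Now (\ref{e1}) and (\ref{e3}) give
\[
\int_\T\lambda(s,t)\,dt\le C(1+e(s)),\qquad\max_t\rho(s,t)\le C(1+e(s)).
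\]
Both bounds are linear in $e(s)$, and this is what allows us to absorb the factor $\sqrt\rho$ of Lemma~\ref{glaeser}. Indeed, by (\ref{e2}),
\[
\int_\T|\partial_t\rho(s,t)|^2dt\le C(1+e(s))^2 .
\]
By (\ref{energy}) and (\ref{mean}), $\rho$ is therefore bounded in $W^{1,2}(Z')$, uniformly over the cylinders $Z'\subset Z$ of length one. By Trudinger's inequality \cite[Section 7.8]{gt}, $\jp p=\exp(\rho-1)$ is bounded in $L^8(Z')$. Consequently $\jp p^2$ is bounded in $W^{1,1}(Z')$, so the trace of $\jp p$ on $\{0\}\times\T$ is bounded in $L^2$. Moreover, $|X_\delta|_g\le C\jp p^2$ by (\ref{first}), so $|X_\delta(t,u)|_g$ is bounded in $L^4(Z')$.

\medskip
\noindent\emph{Step 2. Decay of the Dirichlet integral.}
We use the hole-filling method of K.-O.~Widman \cite{wid71}. Fix $z_0\in Z$. For $r\le1/4$, let $B_r$ and $\Gamma_r$ be the intersections of $Z$ with the disk and with the circle of radius $r$ about $z_0$. Put
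\[
I(r)=\int_{B_r}\bigl(|\partial_su|_g^2+|\partial_tu|_g^2\bigr)\,ds\,dt .
\]
By Step 1, $I(1/4)\le C$. In the metric $\omega(\cdot,J\cdot)$, equation (\ref{floer}) gives
\[
|\partial_su|^2+|\partial_tu|^2=|X_\delta|^2-2\omega(\partial_su,\partial_tu).
\]
By Stokes' theorem and the $L^4$ bound on $X_\delta$,
\[
I(r)\le Cr+C\Bigl|\int_{\partial B_r}u^*\theta\Bigr|\qquad\mbox{for almost every }r .
\]
The part of $\partial B_r$ which lies in $\partial Z$ contributes at most $N\int|p(0,t)|\,dt\le Cr^{1/2}$, the integral being over an interval of length at most $2r$. A component of $\Gamma_r$ is closed or has its end-points on $\partial Z$. In either case, the distance between the images of its end-points under $\tau\circ u$ is at most $N$ times its Euclidean length. By Lemma~\ref{iso} and the Cauchy--Schwarz inequality,
\[
I(r)\le Cr^{1/2}+CrI'(r)+C\int_{\Gamma_r}\jp p .
\]
The same inequality holds on a strip or a half-strip with fixed end-points. There $\Gamma_r$ has at most two components, and on each horizontal side $\tau\circ u$ is constant, so that $u^*\theta$ vanishes.

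Let $r\le1/8$. We average the last inequality over $[r,2r]$. Since $I$ is non-decreasing and $\int_{B_{2r}}\jp p\le Cr^{3/2}$, we get
\[
I(r)\le C\bigl(I(2r)-I(r)\bigr)+Cr^{1/2}.
\]
Hence $I(r)\le\vartheta I(2r)+r^{1/2}$, with $\vartheta=C/(C+1)<1$. By iteration, $I(r)\le Cr^{\alpha}$ for some $\alpha>0$, uniformly in $z_0$.

Since $|d\rho|_g\le1$, the Dirichlet integral of $\rho$ over $B_r$ is at most $Cr^\alpha$. By Morrey's lemma \cite[Theorem 7.19]{gt}, applied after reflecting $\rho$ across $\partial Z$, the function $\rho$ has bounded oscillation on all disks of a fixed radius. Together with (\ref{mean}), this bounds $\rho$, and hence $|p|$, on $Z$.
\end{proof}

\end{document}
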